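# The plane-wave determinant finds all the eigenstates of an analytic billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** In its square form, the plane-wave decomposition method (PWDM) looks for the eigenvalues of a billiard among the zeros of an $N\times N$ determinant. We prove that it succeeds for every simply connected billiard with analytic boundary, convex or not, if the boundary points are placed by the exterior conformal map and $N$ is odd. Up to a wavenumber proportional to $N$, the zeros near the real axis match the eigenvalues one to one, with an error exponentially small in $N$. A fixed number of points per wavelength therefore suffices at all energies. The left and right null vectors give the wavefunction and its normal derivative with exponential accuracy. The same holds for point matching with circular waves.

## 1. Introduction

The stationary states of a particle in a planar billiard $\Omega$ with boundary $\Gamma$ solve

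$$(\nabla^2+k_i^2)\Psi_i=0\ \text{ in }\Omega,\qquad \Psi_i=0\ \text{ on }\Gamma. \tag{1}$$

A simple way to look for them is to superpose $N$ free waves of wavenumber $k$, and to ask that the sum vanish at $N$ boundary points. This is possible when the determinant of a square matrix $\mathbf A(k)$ is zero. With circular waves this is the point-matching method of Fox, Henrici and Moler [1]. With plane waves it is the square form of Heller's PWDM [2].

Cohen, Lepore and Heller [3] placed the PWDM and the boundary integral method (BIM) in one framework. They observed that the normal derivative of an eigenstate is orthogonal on $\Gamma$ to every plane wave of the same energy. It should therefore be a right null vector of $\mathbf A$. They called this the gauge freedom method (GFM), and concluded that $\det\mathbf A$ vanishes at the eigenvalues.

That argument concerns the continuum limit. At finite $N$ it only produces a vector with a small residual, and $\mathbf A$ has many tiny singular values at every $k$. It does not show that the determinant has a zero near each eigenvalue, or that it has no other zeros.

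Most later theory avoids the square determinant. Approximation by circular and plane waves is well understood [4, 5]. Stable algorithms use more points than waves [6, 7], and eigenvalue bounds require the residual on the whole boundary [8, 9]. The square determinant remains in use for high-precision work, where its convergence is assumed [10]. For the BIM, Zhao and Barnett [11] proved that the discretized determinant is exponentially small at a fixed eigenvalue, with constants that depend on that eigenvalue. We know of no convergence proof for the plane-wave or circular-wave determinant on a general analytic billiard, even at fixed $k$. Here we give one that is uniform in $k$.

Let $\Gamma$ be a regular real-analytic Jordan curve enclosing the origin. Choose the unit of length so that the exterior conformal map is $\psi(w)=w+\psi_0+\psi_1/w+\cdots$, for $|w|>1$. For odd $N$ put

$$\mathbf A_{js}(k)=\exp(ik\,n_j\cdot z_s),\qquad n_j=\Big(\cos\frac{2\pi j}N,\ \sin\frac{2\pi j}N\Big),\qquad z_s=\psi(e^{2\pi is/N}), \tag{2}$$

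with $j,s=1,\dots,N$. The $z_s$ are the Fejér points. Curtiss [12] studied harmonic interpolation at these points, which is the case $k=0$. Conformally placed points have also been used for scattering [13].

A row vector $\mathsf C$ defines the wavefunction $u=\sum_j\mathsf C_j\exp(ik\,n_j\cdot\mathbf r)$, whose values at the $z_s$ form the vector $\mathsf C\mathbf A$. We write $\|u\|$ for the norm in $L^2(\Omega)$ and take the $\Psi_i$ real and orthonormal. Their discretized boundary charges are

$$\Phi^{(i)}_s=\frac{2\pi}N\,|\psi'(e^{2\pi is/N})|\;\partial_n\Psi_i(z_s). \tag{3}$$

To allow for near degeneracies, draw an open disc of radius $r$ around each $k_i$, and call each connected component of the union a *cluster*. For a given cluster, $J$ is the set of indices $i$ with $k_i$ in it, and $P_J$ is the projector on the corresponding eigenstates.

**Theorem.** *There are $b_0,\gamma>0$, depending only on $\Omega$, such that the following holds for every odd $N$. Let $r=e^{-\gamma N}$ and*

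$$\mathcal K=\{k:\ 1\le \operatorname{Re}k\le N/b_0,\ \ |\operatorname{Im}k|\le1\}.$$

*(a) $\det\mathbf A(k)$ has no zero in $\mathcal K$ outside the clusters.*

*(b) Each cluster that meets $\mathcal K$ has diameter at most $N^2r$. It contains exactly $|J|$ zeros of $\det\mathbf A$, counted with multiplicity.*

*(c) At such a zero, $\mathsf C\mathbf A=0$ implies $\|u-P_Ju\|\le r\|u\|$. Likewise, $\mathbf A\Phi=0$ implies that $\Phi$ is within $r\|\Phi\|_1$, in the $\ell^1$ norm, of the span of the $\Phi^{(i)}$, $i\in J$.*

*The same holds for the circular waves $J_m(k|z|)e^{im\arg z}$, $|m|<N/2$.*

The window starts below the ground state. Indeed, the area of $\Omega$ is at most $\pi$, so $k_1>2$ by the Faber–Krahn inequality. The upper end of the window has the optimal order in $N$ (Appendix C). In the language of [3], a fixed number $b=\pi N/(k|\Gamma|)$ of points per half wavelength suffices at all energies.

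Convexity is not assumed, and the eigenstates need not extend to the whole plane. Gutkin [14] argued that plane waves cannot approximate the eigenstates of generic non-convex billiards. For analytic boundaries that conclusion conflicts with (c), as it does with Vekua's approximation theory [4]. The remainder in his propagation argument depends on the size of the approximant outside the billiard, which is not controlled.

### 1.1 Outline

The core of the proof is a sampling inequality. For $\operatorname{Re}k\ge1$, $|\operatorname{Im}k|\le1$ and small $|k|/N$, we show that

$$\max_\Gamma|u|\ \le\ e^{o(N)}\max_s|u(z_s)|+e^{-cN}\|u\|, \tag{4}$$

where $o(N)/N\to0$ as $|k|/N\to0$.

On $\Gamma$, the function $u$ resembles a trigonometric polynomial of degree $N/2$, but its highest harmonics are distorted by a factor $\exp O(k^2/N)$. When $N$ is proportional to $k$ this factor is exponentially large, so it cannot be treated as a perturbation. We remove it by a complex WKB phase that is adapted both to the boundary points and to the directions.

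Section 2 gives rough bounds on $u$. Section 3 constructs the phase, and Section 4 estimates the remaining amplitude. Section 5 proves Eq. (4), and Section 6 deduces the theorem. Circular waves are treated in Appendix B. The tools we borrow are Vekua's representation [4], complex WKB theory [15], a fixed-point equation of Bishop's type [16], and Nagumo's weighted norms [17].

Throughout, $\operatorname{Re}k\ge1$, $|\operatorname{Im}k|\le1$, and $\varepsilon=|k|/N$ is small. The positive constants $C,c$ depend only on $\Omega$ and may change from line to line. The symbol $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly in everything else, and $o(N)=N\,o(1)$. Thus $N^C$ and $e^{C|k|}$ are both $e^{o(N)}$.

| Symbol | Meaning |
|---|---|
| $\nu,\ \kappa,\ \ell$ | $N/2,\quad ik/2,\quad \log(1/\varepsilon)$ |
| $\xi=x+i\theta$ | complexified boundary coordinate |
| $Z(\xi)$ | $\psi(e^\xi)$ |
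| $F^*(\xi)$ | $\overline{F(-\bar\xi)}$ |
| periodic, antiperiodic | $F(\xi+2\pi i)=\pm F(\xi)$ |
| $\langle F\rangle$ | mean of $F$ over a period |
| $h$ | $\max_s\lvert u(z_s)\rvert$ |

Table 1: Notations.

## 2. The wavefunction in the complex domain

Fix $0<d<1/10$ such that $\psi$ extends univalently, and without zeros, to $|w|>e^{-10d}$. We replace $\bar z$ by an independent variable $\zeta$. The Helmholtz equation becomes $u_{z\zeta}=\kappa^2u$, and $\Gamma$ becomes the part $x=0$ of the complex curve $(Z(\xi),Z^*(\xi))$.

With $\omega_j=e^{2\pi ij/N}$ we have

$$u=\sum_j\mathsf C_j\,e^{\kappa(z/\omega_j+\zeta\omega_j)}=\sum_{m\in\mathbb Z}\alpha_mu_m,\qquad \alpha_m=\sum_j\mathsf C_j\,\omega_j^{-m}=\alpha_{m+N}. \tag{5}$$

Here, for $m\ge0$,

$$u_m(z,\zeta)=u_{-m}(\zeta,z)=\sum_{l\ge0}\frac{(\kappa z)^{m+l}(\kappa\zeta)^l}{(m+l)!\,l!}.$$

We single out the positive angular momenta:

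$$u^+=\tfrac12\alpha_0u_0+\sum_{m\ge1}\alpha_mu_m,\qquad f(z)=u^+(z,0)=\tfrac12\alpha_0+\sum_{m\ge1}\alpha_m\frac{(\kappa z)^m}{m!}. \tag{6}$$

The negative ones are handled through the mirror function $\check u(z,\zeta)=\overline{u(\bar\zeta,\bar z)}$, which equals $\bar u$ at real points. It has the form (5), with $\bar\kappa$ in place of $\kappa$ and $\overline{\alpha_{-m}}$ in place of $\alpha_m$. A check accent marks any quantity built from $\check u$. All estimates below apply to both $u$ and $\check u$.

If $U$ and $U^+$ denote the restrictions of $u$ and $u^+$ to $(Z,Z^*)$, then

$$U=U^++(\check U^+)^*. \tag{7}$$

**Lemma 1.** *For any fixed $K$,*

$$|u^+(Z(\xi),\zeta)|\le e^{o(N)}e^{\nu\max(x,0)}\|u\|\qquad(|x|\le7d,\ |\zeta|\le K), \tag{8}$$

$$|f(z)|\le e^{o(N)}|z|^\nu e^{|\kappa z|}\|u\|\qquad(|z|\ge e^{\ell/8}). \tag{9}$$

*Proof.* Let $\mathcal M(x)$ be the maximum over $\theta$ of $e^{-\nu x}|f(Z(\xi))|$ and $e^{-\nu x}|\check f(Z(\xi))|$. By the three-lines theorem, $\log\mathcal M$ is convex. Put

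$$\Lambda=\nu!/|\kappa|^\nu=e^{o(N)}(e\varepsilon)^{-\nu},\qquad \alpha=\max_m|\alpha_m|/\Lambda.$$

From $|f(z)|\le\alpha\Lambda e^{|\kappa z|}$ and $|Z|\le e^x+C$ we get $\mathcal M(\ell)\le e^{o(N)}\alpha$.

Conversely, the curve $x=\ell/2$ encloses the disc of radius $R_0=e^{\ell/2}-C$. For $0\le m<\nu$, Cauchy's inequality gives

$$|\alpha_{\pm m}|\le2\,m!\,|\kappa R_0|^{-m}e^{\nu\ell/2}\mathcal M(\ell/2).$$

The factor $m!\,|\kappa R_0|^{-m}$ is log-convex in $m$. Since $|\kappa R_0|\le\nu/e$, its maximum on $[0,\nu]$ is at $m=\nu$. The largest $|\alpha_m|$ occurs with $|m|<\nu$, so $\alpha\le e^{o(N)}\mathcal M(\ell/2)$.

Fix $0<\delta<d$. By convexity, $\mathcal M(\ell/2)\le\mathcal M(-\delta)^\vartheta\mathcal M(\ell)^{1-\vartheta}$ with $\vartheta\ge1/3$. Hence $\alpha\le e^{o(N)}\mathcal M(-\delta)$. The interior estimate of Appendix A gives $\mathcal M(-\delta)\le C_\delta e^{C_\delta|k|}e^{\nu\delta}\|u\|$. As $\delta$ is arbitrary,

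$$\alpha\le e^{o(N)}\|u\|,\qquad \mathcal M(x)\le e^{o(N)}\|u\|\quad(0\le x\le\ell).$$

The second bound gives (9) for $|z|\le e^\ell/2$. The first gives it for larger $|z|$, where $\Lambda\le e^{o(N)}|z|^\nu$.

Finally, termwise integration yields Vekua's formula

$$u^+(z,\zeta)=f(z)+\kappa^2\zeta\int_0^z\sum_{l\ge0}\frac{[\kappa^2\zeta(z-t)]^l}{l!\,(l+1)!}\,f(t)\,dt.$$

The kernel is bounded by $e^{C|k|}$. Integrate along a path of bounded length inside the level curve $\max(x,0)$. The maximum principle for $f$ then gives (8). ∎

## 3. The phase

We need one phase in three representations: near the boundary, on the line $\zeta=0$, and in the variable conjugate to $z$, which is the logarithm of a complex direction.

**Lemma 2.** *Fix $K$. For small $\varepsilon$ there are holomorphic functions*

- *$S(\xi,\zeta)$ on $|x|\le6d$, $|\zeta|\le K$,*
- *$S_0(\xi)$ on $-6d\le x\le3\ell/4$,*
- *$\chi(\tau)$ on $\ell/8\le\operatorname{Re}\tau\le15\ell/8$,*

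*such that $S-\xi$, $S_0-\xi$ and $\tilde\chi=\chi-\tau$ are periodic and $o(1)$, and the following hold.*

*(i) $S(\xi,0)=S_0(\xi)$ and $S_\xi S_\zeta=-\varepsilon^2Z'$. Moreover $S_\xi=1+o(1)$ and $S_\zeta,S_{\xi\zeta}=O(\varepsilon^2)$.*

*(ii) The function $\sigma(\xi)=S(\xi,Z^*(\xi))-\xi$ satisfies $\sigma^*=\sigma$.*

*(iii) For $\ell/6\le x\le2\ell/3$, define $\tau=\xi+o(1)$ and $\mu=1+o(1)$ by $e^{-\tau}=S_0'/Z'$ and $\mu e^\tau=Z$. Then $\chi(\tau)=S_0(\xi)-\mu+1$ and $\chi'(\tau)=\mu$.*

*(iv) $\operatorname{Re}\tilde\chi$ is invariant under $\tau\mapsto2\ell-\bar\tau+i\pi$.*

Property (ii) adapts the phase to the boundary points, and (iv) adapts it to the directions. We prove the lemma in three steps.

### 3.1 A family of complex rays

A ray of the eikonal equation $S_zS_\zeta=-\varepsilon^2$ is a line $z=\mu e^\tau-\varepsilon^2e^{2\tau}\zeta$, along which $(S_z,S_\zeta)=(e^{-\tau},-\varepsilon^2e^\tau)$. It meets the complexified boundary at a point $\xi$, with tangential momentum $p$, where

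$$Z(\xi)+\varepsilon^2e^{2\tau}Z^*(\xi)=\mu e^\tau,\qquad p=e^{-\tau}Z'(\xi)-\varepsilon^2e^\tau(Z^*)'(\xi). \tag{10}$$

We parametrize the rays by a complex variable $t$. Let $\mathcal A$ be the Banach algebra of series $F=\sum F_je^{jt}$ with norm $\sum|F_j|e^{8d|j|}$. Take $y,v$ in a small fixed ball of $\mathcal A$, without positive modes, with $\langle y\rangle$ real and $\langle v\rangle=0$. Define

$$\begin{aligned}\tau^0&=\log Z'(t+y)-\log(1+v)=t+\langle y\rangle+\tau_-,\\ \mu^0&=(1+v)\,Z(t+y)/Z'(t+y)=1+\mu_-.\end{aligned} \tag{11}$$

The functions $\tau_-,\mu_-$ are holomorphic for $\operatorname{Re}t>-8d$ and vanish at $+\infty$, so they have only negative modes. As elements of $\mathcal A$ they are bounded and Lipschitz in $(y,v)$.

Put $t^\sharp=2(\ell-\langle y\rangle)-\bar t+i\pi$ and $F^\sharp(t)=\overline{F(t^\sharp)}$. Our family of rays is

$$\tau=\tau^0-\tau_-^\sharp,\qquad \mu=\mu^0-\mu_-^\sharp+\mu_c,\qquad \mu_c=-\big\langle(\mu_--\mu_-^\sharp)(\tau_--\tau_-^\sharp)'\big\rangle. \tag{12}$$

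The product under the mean changes sign under $\sharp$, so $\mu_c$ is imaginary. By construction,

$$\langle\mu\tau'\rangle=1,\qquad \tau(t^\sharp)=2\ell-\overline{\tau(t)}+i\pi,\qquad \mu(t^\sharp)-1=-\overline{(\mu(t)-1)}. \tag{13}$$

The operation $\sharp$ sends $e^{-jt}$ to $(-1)^je^{-2j(\ell-\langle y\rangle)}e^{jt}$. Hence $\tau-\tau^0$ and $\mu-\mu^0$ have norm $O(\varepsilon^2)$ in $\mathcal A$, and Lipschitz constant $O(\varepsilon^2)$ in $(y,v)$.

### 3.2 The boundary condition

If $\tau=\tau^0$, $\mu=\mu^0$ and $\varepsilon=0$, Eq. (10) is solved by $\xi=t+y$, $p=1+v$. Since $Z'\ne0$, the implicit function theorem gives in general

$$\xi=t+y+F_1,\qquad p=1+v+F_2.$$

Here $F_1,F_2$ are periodic in $t$ and holomorphic in $(t,y,v,\tau-\tau^0,\mu-\mu^0,\varepsilon^2)$, for $|\operatorname{Re}t|<9d$ and the other arguments in a fixed polydisc. They vanish when the last three arguments do. Substituting the elements of $\mathcal A$ into their Taylor series shows that $F_1,F_2$ have norm and Lipschitz constant $O(\varepsilon^2)$.

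Let $P_-$ keep the negative modes. The equations

$$y=-P_-(F_1+F_1^*)-\operatorname{Re}\langle F_1\rangle,\qquad v=-P_-(F_2+F_2^*) \tag{14}$$

therefore define a contraction. Its fixed point has $y,v=O(\varepsilon^2)$.

A function with $F=F^*$ is determined by its non-positive modes. So (14) says that $\xi+\xi^*=0$ and that $p+p^*$ is constant. In other words, for imaginary $t$ the rays hit the real boundary, and $\operatorname{Re}p$ is constant there.

### 3.3 Integrating along the rays

For $-8d\le\operatorname{Re}t\le\ell$ we have $\tau-\tau^0,\ \mu-\mu^0=O(\varepsilon)$. The equation $Z(\eta)=\mu e^\tau$ thus defines $\eta=t+O(\varepsilon)$, and this map is invertible on a slightly smaller strip. Define $S_0(\eta)$ by

$$dS_0=e^{-\tau}d(\mu e^\tau)=d\mu+\mu\,d\tau.$$

Then $S_0'=1+O(\varepsilon)$. By (13), $S_0-\eta$ is periodic.

For bounded $\zeta$ and $|x|\le7d$, determine $t$ from $Z(\xi)=\mu e^\tau-\varepsilon^2e^{2\tau}\zeta$ and put

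$$S(\xi,\zeta)=S_0(\eta(t))-2\varepsilon^2e^\tau\zeta.$$

Differentiation gives $dS=e^{-\tau}dZ-\varepsilon^2e^\tau d\zeta$, and (i) follows. Fix the additive constant by $\sigma(0)=0$. Then $S-\xi$ and $S_0-\xi$ are $O(\varepsilon\ell)=o(1)$.

Along the boundary $1+\sigma'(\xi(t))=p(t)$. Hence $\operatorname{Im}\sigma(i\theta)$ is linear in $\theta$. It is also periodic, so it vanishes. This is (ii).

For $\ell/9\le\operatorname{Re}t\le17\ell/9$, both $\tau-t$ and $\mu-1$ are $O(e^{-\ell/9})$. We can therefore use $\tau$ as the variable and define $\chi$ by $d\chi=\mu\,d\tau$. Fix its constant by $\chi=S_0-\mu+1$ where both sides are defined. This gives (iii), and $\tilde\chi$ is periodic and $o(1)$.

Finally, by (13), the function $\overline{\tilde\chi(2\ell-\bar\tau+i\pi)}-\tilde\chi(\tau)$ has zero derivative. Applying the reflection twice shows that this constant is imaginary. This proves (iv). ∎

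## 4. The amplitude

Define

$$a(\xi,\zeta)=e^{-\nu S}\,u^+(Z(\xi),\zeta),\qquad a_\Gamma(\xi)=a(\xi,Z^*(\xi)),\qquad a_0(\xi)=e^{-\nu S_0}f(Z(\xi)).$$

Near the boundary $a_0=a(\cdot,0)$. Since $N$ is odd, all these functions are antiperiodic. Their Fourier modes are half-integers, and there is no zero mode.

### 4.1 Transport to and from the boundary

**Lemma 3.** *Let $x_0\in\{2d,4d\}$, and let $\zeta_0(\xi)$ be either $0$ or $Z^*(\xi)$. If $|a(\xi,\zeta_0(\xi))|\le A$ for $|x-x_0|\le d$, then*

$$|a_\Gamma-a_0|\le C\varepsilon A+e^{-cN}\|u\|\qquad\text{on }x=x_0.$$

*Proof.* The Helmholtz equation and Lemma 2(i) give

$$S_\xi a_\zeta=-S_\zeta a_\xi-S_{\xi\zeta}a+\nu^{-1}(\kappa^2+\nu^2\varepsilon^2)Z'a-\nu^{-1}a_{\xi\zeta}.$$

Because $|\operatorname{Im}k|\le1$, we have $|\kappa^2+\nu^2\varepsilon^2|\le|k|/2$. Therefore

$$|a_\zeta|\le C\varepsilon\,(|a|+|a_\xi|)+\frac2\nu|a_{\xi\zeta}|. \tag{15}$$

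Let $K_1$ bound $|(Z^*)'|$ and $2|Z^*|/d$ on $|x|\le5d$. We work in the region where

$$\Delta=d-|x-x_0|-|\zeta-\zeta_0(\xi)|/K_1>0,$$

with $K$ in Lemmas 1 and 2 large enough to contain it with a margin. Moving $\xi$ changes $\Delta$ by at most twice the displacement. By (8) and Cauchy's inequality, $|a_\zeta|\le e^{o(N)}\|u\|$ in this region.

Put $\rho_0=128/\nu$ and $\rho(\Delta)=\rho_0+\max(\Delta-d/4,0)$. Define a weight $W(\Delta)$ by $W'=-2W/\rho$, with $W=\rho^{-2}$ for $\Delta\ge d/4$. Direct integration gives

$$W\ge\rho^{-2},\qquad W(\Delta-\rho/2)\le4W(\Delta),\qquad \int_\Delta^\infty W\le\rho W,\qquad W(\rho_0)\ge e^{cN}.$$

Let $Q=\sup|a_\zeta|/W(\Delta)$, which is finite. Where $\Delta\le\rho_0$, this ratio is at most $e^{-cN}\|u\|$.

At any other point $\rho\le\Delta$, so the disc of radius $\rho/4$ in the variable $\xi$ stays in the region. On that disc $|a_\zeta|\le4QW$. Integrating from $\zeta_0$ gives $|a|\le A+4K_1Q\rho W$ there. At the centre, Cauchy's inequality yields

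$$|a|+|a_\xi|\le C(A+Q)W,\qquad |a_{\xi\zeta}|\le16QW/\rho\le\nu QW/8.$$

Inserting these bounds in (15), we find

$$Q\le C\varepsilon(A+Q)+Q/4+e^{-cN}\|u\|.$$

Hence $Q\le C\varepsilon A+e^{-cN}\|u\|$. For $x=x_0$, the segment from $\zeta=0$ to $\zeta=Z^*(\xi)$ has $\Delta\ge d/2$, where $W\le C$. Integrating $a_\zeta$ along it proves the lemma. ∎

### 4.2 The effect of having only $N$ directions

We now use the periodicity $\alpha_{m+N}=\alpha_m$. Let $M_0$ and $M_1$ be the maxima of $|a_0|$ and $|\check a_0|$ on the lines $x=2d$ and $x=\ell/2$, respectively.

**Lemma 4.** $M_1\le o(1)\,M_0+e^{-cN}\|u\|$.

*Proof.* For $|\omega|<1$ put $G(\omega)=\frac12\alpha_0+\sum_{m\ge1}\alpha_m\omega^m$. Periodicity means that

$$q(\omega)=(1-\omega^N)G(\omega)=\tfrac12\alpha_0+\sum_{m=1}^{N-1}\alpha_m\omega^m+\tfrac12\alpha_0\omega^N,\qquad q(\omega)=\omega^N\,\overline{\check q(1/\bar\omega)}. \tag{16}$$

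Let $\lambda=\kappa/\nu$, so that $|\lambda|=\varepsilon$. For $\operatorname{Re}\tau\le3\ell/4$ and $\mu=1+o(1)$, termwise integration gives

$$G(\lambda e^\tau)=\nu\mu\int_0^\infty f(\mu e^\tau t)\,e^{-\nu\mu t}\,dt,\qquad f(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\nu ze^{-\tau-it}}\,G(\lambda e^{\tau+it})\,dt. \tag{17}$$

In this range $1-\omega^N=1+o(1)$. Define the antiperiodic amplitude

$$g(\tau)=\nu^{-1/2}e^{\nu(1-\chi(\tau))}\,q(\lambda e^\tau).$$

For $\check g$, the number $\lambda$ is replaced by $\bar\lambda$.

*From $a_0$ to $g$.* Let $\operatorname{Re}\tau=\ell/4$, and take $\mu$ from Lemma 2(iii) in the first integral of (17). For $\frac12\le t\le2$ the integrand is $a_0e^{\nu(\Theta-1)}$, where $\Theta(t)=S_0-\mu t+1$. Here $S_0$ is evaluated at the point with $Z=\mu e^\tau t$.

By (iii), $\Theta(1)=\chi(\tau)$ and $\Theta'(1)=0$. Also $\Theta''=-t^{-2}+o(1)$. Thus $\operatorname{Re}\Theta\le\operatorname{Re}\chi-c(t-1)^2$. Since $|a_0|\le M_0+M_1$ by the maximum principle, this interval contributes at most $C(M_0+M_1)$ to $|g|$.

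For other $t$, Eq. (9) and the maximum principle bound the integrand by

$$e^{o(N)}e^{\nu\operatorname{Re}\tau}\max(t,e^{-2})^\nu\,e^{-\nu t(1-o(1))}\|u\|.$$

The integral of the $t$-dependent factors outside $[\frac12,2]$ is at most $e^{-\nu-cN}$. The same argument applies to $\check g$, so

$$|g|,\ |\check g|\le B:=C(M_0+M_1)+e^{-cN}\|u\|\qquad\text{on }\operatorname{Re}\tau=\ell/4. \tag{18}$$

*Across the circle of real directions.* Write $\beta=\arg k$ and $\tau_1=2\ell-\overline{(\tau+2i\beta)}+i\pi$. If $\omega=\lambda e^\tau$, then $1/\bar\omega=\bar\lambda e^{\tau_1}$. By (16) and Lemma 2(iv),

$$|g(\tau)|=|\check g(\tau_1)|\,e^{\operatorname{Re}H(\tau)},\qquad H(\tau)=\nu\,[\tilde\chi(\tau+2i\beta)-\tilde\chi(\tau)].$$

The function $H$ is periodic with mean zero. It is $O(\nu|\beta|)=O(e^\ell)$ on $\ell/8+1\le\operatorname{Re}\tau\le15\ell/8-1$. Split it as $H_++H_-$ into positive and negative modes. Cauchy's inequality gives $H_+=O(e^{-3\ell/8})$ for $\operatorname{Re}\tau\le\ell/2+1$, and $H_-=O(e^{-5\ell/8})$ on $\operatorname{Re}\tau=7\ell/4$.

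By (18), the antiperiodic function $ge^{-H_+}$ is therefore bounded by $CB$ on both lines $\operatorname{Re}\tau=\ell/4$ and $\operatorname{Re}\tau=7\ell/4$. Each of its modes decays at a rate of at least $\frac12$ away from one of these lines. Hence

$$|g(\tau)|\le Ce^{-\ell/8}B\qquad\text{for }|\operatorname{Re}\tau-\ell/2|\le1. \tag{19}$$

The same holds for $\check g$, with $\beta$ replaced by $-\beta$ in the argument.

*From $g$ back to $a_0$.* Let $x=\ell/2$ and $z=Z(\xi)$. Take $\tau,\mu$ from (iii) in the second integral of (17). Its phase is now

$$\Theta(t)=\mu e^{-it}+\chi(\tau+it)-1.$$

We have $\Theta(0)=S_0(\xi)$, $\Theta'(0)=0$ and $\Theta''=-e^{-it}+o(1)$. Thus $\operatorname{Re}\Theta\le\operatorname{Re}S_0-ct^2$ on $[-\pi,\pi]$. The Gaussian integral cancels the factor $\nu^{1/2}$, and (19) gives $M_1\le Ce^{-\ell/8}B$. Absorbing the term $M_1$ contained in $B$ proves the lemma. ∎

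## 5. The wavefunction between the boundary points

We can now prove Eq. (4). In this section $R$ denotes any bound of the form $e^{o(N)}h+e^{-cN}\|u\|$.

Let $\varphi(\xi)$ be the trigonometric polynomial with modes $|j|<\nu$ that agrees with $U$ at the points $\xi=2\pi is/N$. It satisfies $|\varphi|\le Nh\,e^{\nu|x|}$. These points are exactly the zeros of $\sinh\nu\xi$, and the zeros are simple. Hence

$$V=\frac{U-\varphi}{2e^{\nu\sigma}\sinh\nu\xi} \tag{20}$$

is holomorphic and antiperiodic for $|x|\le6d$. Since $\sigma^*=\sigma$, its mirror is $\check V=-V^*$.

In Eq. (7), the first term is $U^+=e^{\nu(\xi+\sigma)}a_\Gamma$. For $x>0$, Eq. (8) bounds both $(\check U^+)^*$ and $a_\Gamma$ by $e^{o(N)}\|u\|$. It follows that

$$|V-a_\Gamma|\le R\qquad\text{for }d\le x\le4d. \tag{21}$$

Let $M$ be the maximum of $|V|$ on $|x|\le3d$. It is also the maximum of $|\check V|$ there. We bound $M$ by a small multiple of itself in four steps.

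1. By (21) and Lemma 3 with $x_0=2d$, $\zeta_0=Z^*$, we have $M_0\le CM+R$.

2. By Lemma 4, $M_1\le o(1)M+R$. The maximum principle then gives $|a_0|\le CM+R$ for $2d\le x\le\ell/2$.

3. By (21) and Lemma 3 with $x_0=4d$, $\zeta_0=0$, we have $|V-a_0|\le o(1)M+R$ on $x=4d$.

4. Write $V=\sum V_je^{j\xi}$. For $j\ge\frac12$, estimate the coefficient of $V-a_0$ on $x=4d$ and that of $a_0$ on $x=\ell/2$. This gives $|V_j|\le e^{-4dj}(o(1)M+R)$. The same bound for $\check V$ controls $|V_{-j}|$.

Summing the modes, we obtain

$$M\le\sum_j|V_j|e^{3d|j|}\le o(1)M+R,$$

so $M\le R$. On $x=0$, Eq. (20) gives $|U|\le Nh+e^{o(N)}M\le R$. This is Eq. (4). ∎

## 6. The zeros and the null vectors

### 6.1 Green's identity and its discretization

With $(u,\Psi_i)=\int_\Omega u\Psi_i$, Green's theorem gives

$$\oint_\Gamma u\,\partial_n\Psi_i\,ds=(k^2-k_i^2)(u,\Psi_i). \tag{22}$$

Following Moler and Payne [8], apply the same identity to the harmonic function $u_H$ that equals $u$ on $\Gamma$. We get $(k^2-k_i^2)(u,\Psi_i)=-k_i^2(u_H,\Psi_i)$, while $\|u_H\|\le C\max_\Gamma|u|$.

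Let $J$ be any index set, possibly empty, and let $\delta$ be the distance from $k$ to the $k_i$ with $i\notin J$. Parseval's identity yields

$$\|u-P_Ju\|\le C\,(1+|k|/\delta)\max_\Gamma|u|. \tag{23}$$

We also need the standard fact that $\Psi_i$ extends holomorphically to a fixed complex neighbourhood of $\overline\Omega$, where it is bounded by $Ce^{Ck_i}$. It follows from the Morrey–Nirenberg estimates [18]. These say that a harmonic function vanishing on an analytic part of a boundary extends across any compact piece of that part, to a fixed complex neighbourhood, with a bound in terms of its $L^2$ norm. One applies this to $e^{k_it}\Psi_i$ on $\Omega\times(-1,1)$. See [19] for related bounds on the boundary data.

Let $k_i\le|k|+2$. As a function of $\xi$, the product $|Z'|\,\partial_n\Psi_i$ then extends to a fixed strip $|x|\le d'\le d$, with bound $e^{o(N)}$. On that strip $|U|\le e^{o(N)}e^{\nu d'}\|u\|$, by (7) and (8). The $N$-point trapezoidal rule for (22) gains a factor $e^{-Nd'}=e^{-2\nu d'}$. Therefore

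$$\sum_s\Phi^{(i)}_su(z_s)=(k^2-k_i^2)(u,\Psi_i)+E_i(u),\qquad |E_i(u)|\le e^{-cN}\|u\|. \tag{24}$$

The error $E_i$ is linear in $\mathsf C$ and entire in $k$.

Fix $c$ so that both (4) and (24) hold. Put $\gamma=c/4$, so that $e^{-cN}=r^4$, and then take $b_0$ large.

### 6.2 Absence of spurious zeros

Let $k\in\mathcal K$ lie outside the clusters, and suppose $\mathsf C\mathbf A=0$. Then (4) and (23), with $J$ empty, give $\|u\|\le CNr^3\|u\|$. Hence $u=0$. The plane waves are linearly independent, so $\mathsf C=0$. This proves (a).

### 6.3 Counting the zeros

By Weyl's law, at most $N^2/2$ of the $k_i$ lie below $N/b_0+2$. A cluster that meets $\mathcal K$ therefore has diameter at most $N^2r$. Fix such a cluster.

Green's theorem applied to $\mathbf r\cdot\nabla\Psi_i$ gives the Rellich identity

$$\oint_\Gamma(\mathbf r\cdot\nabla\Psi_i)\,\partial_n\Psi_j\,ds=2k_i^2\delta_{ij}+(k_i^2-k_j^2)(\mathbf r\cdot\nabla\Psi_i,\Psi_j).$$

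For $i,j\in J$ the last term is $O(N^Cr)$, and the trapezoidal error is exponentially small. The vectors with entries $(\mathbf r\cdot\nabla\Psi_i)(z_s)/(2k_i^2)$ are thus dual to the $\Phi^{(j)}$, up to an exponentially small matrix. Correcting by that matrix gives vectors $D^{(i)}$, independent of $k$, with

$$\Phi^{(j)}\cdot D^{(i)}=\delta_{ij},\qquad \|D^{(i)}\|_\infty\le e^{o(N)}.$$

The dot product is bilinear.

We deform the matrix so as to remove the quadrature error. For $0\le t\le1$ define

$$T_t(k)\,\mathsf C=\mathsf C\mathbf A(k)-t\sum_{i\in J}E_i(u)\,D^{(i)}.$$

By (24), $h\le\|T_t\mathsf C\|_\infty+e^{o(N)}r^4\|u\|$. For $k$ in the closed cluster, (4) and (23) then give

$$\|u-P_Ju\|\le e^{o(N)}r^{-1}\|T_t\mathsf C\|_\infty+r\|u\|. \tag{25}$$

On the boundary of the cluster, $k$ is at distance at least $r$ from every $k_i$, so (25) holds with $P_Ju$ omitted. Thus every $T_t$ is invertible there. By the argument principle, $\det\mathbf A$ and $\det T_1$ have the same number of zeros in the cluster.

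For $t=1$ we have exactly

$$\Phi^{(i)}\cdot T_1\mathsf C=(k^2-k_i^2)(u,\Psi_i),\qquad i\in J.$$

Let $\Pi X=X-\sum_{i\in J}(\Phi^{(i)}\cdot X)D^{(i)}$. This is a projection of rank $N-|J|$. Define the linear map between $N$-dimensional spaces

$$\mathbf B(k)\,\mathsf C=\Big(\big((u,\Psi_i)\big)_{i\in J},\ \Pi T_1\mathsf C\Big).$$

Then

$$\det T_1(k)=\text{const}\cdot\det\mathbf B(k)\prod_{i\in J}(k^2-k_i^2),$$

with a non-zero constant.

If $\mathbf B\mathsf C=0$, then $P_Ju=0$ and $T_1\mathsf C=0$, so $u=0$ by (25). Hence $\det\mathbf B$ has no zero in the cluster, and $\det T_1$ has exactly $|J|$. This proves (b).

### 6.4 The left and right null vectors

For a left null vector, (c) is Eq. (25) with $t=0$.

Now suppose $\mathbf A\Phi=0$, and let $\|X\|_\infty\le1$. Since $\mathbf B$ is invertible, there is a $\mathsf C$ with $P_Ju=0$ and $T_1\mathsf C=\Pi X$. By (25), $\|u\|\le e^{o(N)}/r$. Also $\Phi\cdot T_0\mathsf C=0$. Therefore

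$$\Big|\Big(\Phi-\sum_{i\in J}(\Phi\cdot D^{(i)})\Phi^{(i)}\Big)\cdot X\Big|=|\Phi\cdot\Pi X|=|\Phi\cdot(T_1-T_0)\mathsf C|\le e^{o(N)}r^3\|\Phi\|_1\le r\|\Phi\|_1.$$

Taking the supremum over $X$ completes the proof of (c). ∎

## 7. Conclusion

The duality between the PWDM and the GFM, proposed in [3], holds for the finite matrix with exponential accuracy. With Fejér points and a fixed number of points per wavelength, the determinant misses no eigenvalue and produces no false one near the real axis. One matrix yields the spectrum, the wavefunctions and their boundary charges.

The theorem concerns exact arithmetic. The coefficients $\mathsf C_j$ can be exponentially large, and the round-off problems reported in [3] are not removed. We have not computed the best value of $b_0$. The proof does not cover points equally spaced in arclength, real waves with random phases, the $J_0$ kernel of [3], even $N$, or billiards with corners.

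## Appendix A. The interior estimate

This bound is classical [4]. We include it to display the dependence on $k$.

Let $\Omega'$ be the interior of the level curve $x=-\delta/2$. Choose a cutoff $\vartheta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\Omega'}$. With the Green function $\mathcal G=-\frac14Y_0(k|z-y|)$, we have for $z\in\Omega'$

$$u(z,\bar z)=\int_\Omega u\,\big(2\nabla_y\mathcal G\cdot\nabla\vartheta+\mathcal G\,\nabla^2\vartheta\big)\,d^2y.$$

Put $\varrho^2=(z-y)(\zeta-\bar y)$. Then $Y_0(k\varrho)$ equals $\pi^{-1}J_0(k\varrho)\log(k^2\varrho^2)$ plus an entire function of $k^2\varrho^2$ that is bounded by $Ce^{C|k\varrho|}$.

The domain $\Omega'$ is simply connected, contains $0$, and avoids the support of $\nabla\vartheta$. Hence

$$\log\varrho^2=\log|y|^2+\log(1-z/y)+\log(1-\zeta/\bar y)$$

is holomorphic for $z,\bar\zeta\in\Omega'$, and the formula continues to this set. It gives $|u(z,0)|\le C_\delta e^{C_\delta|k|}\|u\|$ on and inside the curve $x=-\delta$. The same bound follows for $f(z)=u(z,0)-\frac12u(0,0)$, and likewise for $\check f$.

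## Appendix B. Circular waves

Up to constant factors, the circular waves are the $u_m$ with $|m|<\nu$. The periodicity in (5) is then replaced by $\alpha_m=0$ for $|m|>\nu$. Lemma 1 keeps its proof, since the largest $|\alpha_m|$ still has $|m|<\nu$.

In Section 3, take $\tau=\tau^0$ and $\mu=\mu^0$ in place of (12). The identity $\langle\mu\tau'\rangle=1$ persists, because neither factor has positive modes. The contraction (14) and properties (i) and (ii) are unchanged, and $\chi$ is not needed. Now $\eta=t+y$ and $S_0'=1+v$, so $S_0-\xi$ is bounded on the whole half-plane $x\ge-6d$.

Since $f$ is a polynomial of degree at most $\nu-\frac12$, the amplitude $a_0$ has only negative modes. The Schwarz lemma gives $M_1\le Ce^{-\ell/4}M_0$, which replaces Lemma 4. Lemma 3 and Sections 5 and 6 apply without change.

## Appendix C. The size of the window

For the unit disc, the matrix (2) is circulant. Its determinant is a constant times $\prod_{|m|<\nu}F_m(k)$, where

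$$F_m(k)=\frac1N\sum_je^{ik\cos(2\pi j/N)}\,\omega_j^m.$$

We have $|F_m(k)|\le e^{|k|}$, and the first term of its Taylor series is $(ik/2)^{|m|}/|m|!$.

Let $K\ge N$. Jensen's formula on the circle $|k|=eK$ shows that $F_m$ has at most $eK$ zeros in $0<|k|\le K$. The determinant thus has at most $eNK$ zeros there.

By Weyl's law, the disc has $(1+o(1))K^2/4$ eigenvalues $k_i$ below $K$, as $K\to\infty$. For $K=12N$ and large $N$ this is the larger number, so (b) cannot hold that far. The bound $\operatorname{Re}k\le N/b_0$ in the theorem is therefore optimal up to the value of the constant.
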